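\documentclass[11pt]{amsart}
\usepackage{amssymb,longtable}
\usepackage[margin=2.6cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\PP}{\mathbb P}
\newcommand{\bD}{\overline\Delta}
\newcommand{\tA}{\tilde A}
\newcommand{\tD}{\tilde D}
\newcommand{\tE}{\tilde E}
\newcommand{\I}{\mathrm I}
\newcommand{\III}{\mathrm{III}}
\newcommand{\eps}{\varepsilon}

\title{On non-extendable sequences of half-fibers}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{14J28 (14C20, 14J26)}
\keywords{Enriques surface, isotropic sequence, weak del Pezzo surface}

\begin{document}

\begin{abstract}
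We classify the non-extendable $c$-sequences on Enriques surfaces for $4\le c\le 9$ in arbitrary characteristic, completing the known classification for $c\le3$. There are exactly $58$ types.
\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be an Enriques surface over an algebraically closed field of characteristic $p\ge0$. Divisors are considered up to numerical equivalence.

A \emph{$c$-sequence} is a tuple $(F_1,\dots,F_c)$ of half-fibers of genus one fibrations with $F_i.F_j=1$ for $i\ne j$. One always has $c\le10$. The sequence is \emph{extendable} if it is part of a $(c+1)$-sequence. Non-extendable sequences were classified by Cossec and Dolgachev for $c=1$, and by Martin, Mezzedimi and Veniani for $c=2,3$.

\begin{theorem}[{\cite[Theorem 3.4.1]{CD}, \cite{MMV1}, \cite{MMV2}}]\label{known}
There is a non-extendable sequence of length at most $2$ on $X$ if and only if $X$ is extra-special. There is one of length $3$ if and only if $X$ is of type $\tA_7$, $\tE_7^{(2)}$ or $2\tD_4$.
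\end{theorem}

These surfaces are defined by graphs of $(-2)$-curves, each of which contains $E_8$ or $D_8$. In this paper we treat all the remaining lengths.

Fix a $c$-sequence. The \emph{degree} of a divisor $R$ is $R.(F_1+\dots+F_c)$. If $R$ is a curve of degree $1$, its \emph{color} is the index $i$ with $R.F_i=1$. A \emph{line} on a weak del Pezzo surface is a $(-1)$-curve.

\begin{theorem}\label{dP}
To every $c$-sequence on $X$ with $4\le c\le9$ one can attach a complex weak del Pezzo surface $Y$ of degree $c-1$ and bijections
\begin{align*}
\{(-2)\text{-curves on }Y\}&\longleftrightarrow\{(-2)\text{-curves of degree }0\},\\
\{\text{lines on }Y\}&\longleftrightarrow\{(-2)\text{-curves of degree }1\}\sqcup\{\text{half-fibers extending the sequence}\}.
\end{align*}
Two distinct $(-2)$-curves of degree at most $1$ have the same intersection number as the corresponding curves on $Y$, unless they have the same color, in which case it is smaller by one. Two extending half-fibers have intersection number $1$ if and only if their lines are disjoint.
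\end{theorem}

Thus a sequence is non-extendable exactly when every line of $Y$ receives a color.

\begin{definition}
Let $\Gamma_Y$ be the dual graph of the lines and $(-2)$-curves on a weak del Pezzo surface $Y$ of degree $c-1$. A \emph{coloring} is a partition of the lines into at most $c$ classes such that any two lines in a class meet. Its \emph{graph} $\Gamma$ is obtained from $\Gamma_Y$ by deleting the edges inside the classes. The \emph{type} of a non-extendable sequence consists of $c$, $\Gamma_Y$ and the induced coloring, up to isomorphism.
\end{definition}

By Theorem~\ref{dP}, $\Gamma$ is then the dual graph of all $(-2)$-curves of degree at most $1$ on $X$. Our main result follows from Propositions~\ref{exclusion}, \ref{complex} and~\ref{chartwo}.

\begin{theorem}\label{main}
In every characteristic, a non-extendable $c$-sequence with $4\le c\le9$ has one of the $58$ types in Table~\ref{table}. There are $10,15,14,12,4,3$ types for $c=4,\dots,9$, and all of them occur:
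\begin{enumerate}
\item the $51$ types without a dagger occur over $\mathbb C$;
\item the $7$ types with a dagger occur on classical surfaces in characteristic $2$, and never if $p\neq2$ or $X$ is ordinary.
\end{enumerate}
\end{theorem}

In the table, $\Phi$ is the Dynkin type of the $(-2)$-curves of $Y$. These are denoted by digits, and lines by letters. The graph $\Gamma_Y$ is the union of the listed paths: for instance, $12a,\ 2b$ has the edges $12$, $2a$, $2b$. A coloring is given by its classes with more than one element, and a dash means that there are none. We add $\Gamma$ in brackets when it has a standard name.

{\small
\begin{longtable}{clll}
\caption{The types of non-extendable sequences.}\label{table}\\
\hline
$c$&$\Phi$&$\Gamma_Y$&colorings\\ \hline
\endfirsthead
\hline
$c$&$\Phi$&$\Gamma_Y$&colorings\\ \hline
\endhead
4&$E_6$&$12345a,\ 36$&-- $[E_7]$\\
&$D_5$&$yx1234a,\ 36$&$xy\ [E_7+A_1]$\\
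&$A_5+A_1$&$12345a0,\ 2b$&-- $[D_8]$\\
&$3A_2$&$12a67b54m1$&-- $[\tA_8]$\\
&$A_3+2A_1$&$21m5x0a32,\ 2bzx$&$bz$\\
&$A_5$&$12345a,\ 5m,\ 2b$&-- $[\tD_7]\ \dagger$\\
&$A_4$&$z1234,\ 2b,\ 4uxz,\ 4vyz$&$ux|vy\ \dagger$\\
&$D_4$&$32ux,\ 34vy,\ 36wz,\ xyzx$&$xyz\ \dagger$;\quad $ux|vy|wz\ [\tE_6+\tA_2]\ \dagger$\\
&$2A_2$&$21m45,\ 2ux5,\ 2vy5,\ 2wz5$&$ux|vy|wz\ \dagger$\\ \hline
5&$D_5$&$a1234,\ 25$&-- $[E_6]$\\
&$D_4$&$a123b,\ 24$&-- $[E_6]$\\
&$A_4$&$1234xy,\ 2a$&-- $[D_7]$;\quad $xy\ [D_6+A_1]$\\
&$A_3+2A_1$&$4a123b5$&-- $[A_7]$\\
&$A_3+A_1$&$a123m4,\ 1b$&-- $[D_7]$\\
&$A_3$&$123wxyz1,\ 2a$&$xy\ [\tE_7]$;\quad $wx|yz\ [E_6+A_2]$\\
&$A_2+2A_1$&$12a3xy4b1$&-- $[\tA_7]$;\quad $xy\ [A_8]$\\
&$4A_1$&$1a2b3m4n1$&-- $[\tA_7]$\\
&$A_2+A_1$&$12m3z,\ 1uxz,\ 1vyz$&$ux|vy\ [\tD_8]$\\
&$3A_1$&$1a3b2,\ 1ux2,\ 1vy2$&$ux|vy\ [\tD_8]$\\
&$A_3$&$a123m,\ 1b,\ 3n$&-- $[\tD_6]\ \dagger$\\
&$2A_1$&$1ab2,\ 1ux2,\ 1vy2,\ 1wz2$&$ux|vy|wz\ \dagger$\\ \hline
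6&$A_4$&$1234,\ 2a$&-- $[D_5]$\\
&$A_3$&$123a,\ 2b$&-- $[D_5]$\\
&$A_2+A_1$&$3a12xy$&-- $[A_6]$;\quad $xy\ [A_5+A_1]$\\
&$A_2$&$a12xy,\ 1b$&-- $[D_6]$;\quad $xy\ [D_5+A_1]$\\
&$2A_1$&$1m2wxyz1$&-- $[\tA_6]$;\quad $wx\ [A_7]$;\quad $xy\ [A_7]$;\\
&&&$wx|yz\ [A_5+A_2]$\\
&$A_1$&$1uxm,\ 1vym,\ 1wzm$&$ux|vy\ [\tD_7]$;\quad $ux|vy|wz\ [2D_4]$;\\
&&&$ux|vy|zm\ [D_5+A_3]$\\
&$\emptyset$&Petersen graph&perfect matching $[2\tA_4]$\\ \hline
7&$A_2+A_1$&$12a3$&-- $[A_4]$\\
&$A_2$&$12a,\ 2b$&-- $[D_4]$\\
&$2A_1$&$1a2b$&-- $[A_4]$\\
&$A_1$&$a1b,\ 1m$&-- $[D_4]$\\
&$A_1$&$wx1yz$&-- $[A_5]$;\quad $wx\ [A_4+A_1]$;\\
&&&$wx|yz\ [A_3+2A_1]$\\
&$\emptyset$&$uvwxyzu$&-- $[\tA_5]$;\quad $uv\ [A_6]$;\quad $uv|wx\ [A_4+A_2]$;\\
&&&$uv|xy\ [2A_3]$;\quad $uv|wx|yz\ [3A_2]$\\ \hline
8&$A_1$&$1xy$&-- $[A_3]$;\quad $xy\ [A_2+A_1]$\\
&$\emptyset$&$xyz$&-- $[A_3]$;\quad $xy\ [A_2+A_1]$\\ \hline
9&$A_1$&$1$\quad($Y=\mathbb F_2$)&-- $[A_1]$\\
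&$\emptyset$&$a$\quad($Y=\mathbb F_1$)&-- $[A_1]$\\
&$\emptyset$&empty\quad($Y=\PP^1\times\PP^1$)&--\\ \hline
\end{longtable}}

\begin{remark}
Individual non-extendable sequences of length at least $4$ were known from computations of the maximal length of a sequence; see \cite{MMV2,MRS1,MRS2}. For example, this length is $4$ on surfaces of type $\tA_7$. Theorem~\ref{dP} builds on the classical description of the Enriques lattice by a ten-point blow-up of the plane \cite{CD} and on Cossec's degenerate sequences \cite{Cossec}. The use of roots modulo $2$ goes back to Nikulin \cite{Nikulin}.
\end{remark}

The table gives extension theorems in all lengths.

\begin{corollary}\label{cor}
Let $p$ be arbitrary.
\begin{enumerate}
\item If $X$ has no configuration $E_7$ or $D_8$ of $(-2)$-curves and no half-fiber of type $\I_9$, $\I_3^*$ or $\mathrm{IV}^*$, then every sequence of length at most $4$ extends to a $5$-sequence.
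\item Let $4\le c\le8$. If every ADE configuration on $X$, connected or not, has at most $10-c$ curves, then every sequence of length at most $c$ extends to a $(c+1)$-sequence. The bound $10-c$ is optimal for each $c$.
\end{enumerate}
\end{corollary}

Let $\Delta$ be the orbit of the $(-2)$-curves under the group generated by their reflections, and let $\bD$ be its image in $\operatorname{Num}(X)/2\operatorname{Num}(X)$. Proposition~\ref{criterion} characterizes the surfaces carrying a given type in terms of this finite set. For $c=4$ and $p\ne2$ we make the answer explicit. For a sublattice $Q\subset\operatorname{Num}(X)$, let $[Q]$ be the reduction modulo $2$ of its set of roots.

\begin{theorem}\label{four}
Let $p\ne2$. There is a non-extendable $4$-sequence on $X$ if and only if $\bD=[Q]$, where $Q$ is $E_7$, $D_9$, $Q_0$ or $Q_0\oplus A_1$, and $Q_0$ has index at most $2$ in a sublattice $E_8$ of $\operatorname{Num}(X)$.
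\end{theorem}

We do not determine in which positive characteristics each of the $51$ complex types occurs.

\section{Preliminaries}

We write $L=\operatorname{Num}(X)\cong E_{10}=U\oplus E_8$. A \emph{root} is a vector of square $-2$. Subgraphs are always induced subgraphs.

\subsection{Genus one fibrations}

\begin{lemma}[{\cite[\S2.2 and Theorem 4.10.3]{CDL}}]\label{fibers}
The following hold.
\begin{enumerate}
\item The classes of half-fibers are the nef, primitive, isotropic vectors of $L$.
\item An extended Dynkin diagram of $(-2)$-curves, taken with its usual multiplicities, is a half-fiber or a simple fiber of a genus one fibration.
\item If $p\neq2$ or $X$ is ordinary, all singular half-fibers are of multiplicative type. Otherwise, they are all of additive type.
\end{enumerate}
\end{lemma}

\subsection{Roots modulo 2}

Let $W$ be the group generated by the reflections in $(-2)$-curves. Up to sign, every element of $\Delta$ is a sum of $(-2)$-curves. The space $V=L/2L$ carries the non-degenerate quadratic form $q(\bar v)=v^2/2 \bmod 2$. We call a subset of $q^{-1}(1)$ \emph{closed} if it contains $v+w$ whenever it contains $v$ and $w$ with $v.w=1$. The set $\bD$ is closed.

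By Witt's theorem and the surjectivity of $O(L)\to O(V)$, every isometry between subspaces of $V$ is induced by an isometry of $L$. We refer to this fact as Witt's theorem.

\begin{lemma}\label{separation}
Let $f,g\in L$ be isotropic with $f.g=1$. If $r$ is a root with $r.f>0>r.g$, then $r=g-f$.
\end{lemma}

\begin{proof}
Write $r=(r.g)f+(r.f)g+v$ with $v$ in the negative definite lattice $\langle f,g\rangle^\perp$. The equation $-2=2(r.f)(r.g)+v^2$ forces $r.f=1$, $r.g=-1$ and $v=0$.
\end{proof}

Over $\mathbb C$, the next lemma is part of the theory of the root invariant \cite{Nikulin,Namikawa}. In arbitrary characteristic it is closely related to the theorem of Brandhorst, Martin and Schnieders on the $2$-congruence subgroup \cite{BMS}. We give a direct proof.

\begin{lemma}\label{modtwo}
A root of $L$ belongs to $\Delta$ if and only if its class belongs to $\bD$.
\end{lemma}

\begin{proof}
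We first claim that $r+2f\in\Delta$ whenever $r\in\Delta$ and $f\in r^\perp$ is isotropic. Acting with $W$, we may assume that $f$ is a multiple of a half-fiber $F$. Acting with the stabilizer of $F$, we may then assume that $r$ is a component of a fiber of $|2F|$. The affine root system of this fiber has null root $F$ or $2F$, so it contains $r+2f$.

Now let $r\in\Delta$ and let $r'=r+2v$ be a root. Since $r.v=-v^2$ is even, we can write $r'=\lambda r+2w$ with $\lambda$ odd and $w\in r^\perp$. Then $2w^2=\lambda^2-1$. We show that $r'\in\Delta$ by induction on $|\lambda|$. The case $|\lambda|=1$ is the claim.

Let $|\lambda|>1$, so that $w^2>0$. Recall that $r^\perp\cong U\oplus E_7$. Choose such a decomposition, with standard isotropic basis $f,g$ of $U$, for which $b=f.w$ is positive and minimal. Write $w=af+bg+u$ with $u\in E_7$. Changing the decomposition by an Eichler transvection fixing $f$ changes $u$ by an arbitrary element of $bE_7$. The covering radius of $E_7$ is $\sqrt{3/2}$, so we may assume $u^2\ge-3b^2/2$. By minimality $a\ge b$. Hence $b^2\le2w^2<\lambda^2$. Replacing $r$ by $r\pm2f\in\Delta$ replaces $\lambda$ by $\lambda\mp2b$, and one choice of sign decreases $|\lambda|$.
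\end{proof}

If $(F_i,F_j)$ is a $2$-sequence, neither of $\pm(F_i-F_j)$ is effective. Therefore
\begin{equation}\label{forbidden}
\bar F_i+\bar F_j\notin\bD.
\end{equation}

The following lemma is a form of a result of Janssen on vanishing lattices \cite{Janssen}.

\begin{lemma}\label{Esix}
Let $S\subset V$ be spanned by a connected graph of $(-2)$-curves with simple edges that contains $E_6$. Then $\bD$ contains every $v\in S\setminus S^\perp$ with $q(v)=1$.
\end{lemma}

\begin{proof}
The span $M$ of $E_6$ is non-degenerate, so $V=M\oplus M^\perp$. The group $W(E_6)$ fixes $M^\perp$ and has two orbits on $M\setminus\{0\}$, distinguished by $q$. Let $T$ be the set of $t\in M^\perp$ such that $x+t\in\bD$ for some nonzero $x\in M$. For $t\in T$, we then have $x+t\in\bD$ for all nonzero $x\in M$ with $q(x+t)=1$.

Since $M$ contains two orthogonal hyperbolic planes, there are distinct nonzero $x,x'\in M$ with any prescribed values of $q(x)$, $q(x')$ and $x.x'$. Given $t,t'\in T$, we can thus find $x+t,x'+t'\in\bD$ with product $1$ and $x\ne x'$. Hence $T$ is a subspace.

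Put $S'=M\oplus T$. Let $v\in V$ satisfy $q(v)=1$ and $v\notin S'^\perp$. We claim that $v\in\bD$ if and only if $v\in S'$. This is clear if $v\notin M^\perp$. If $v\in M^\perp$, choose $w=x+t\in\bD\cap S'$ with $x\neq0$ and $v.w=1$. The claim for $v$ is equivalent to the claim for $v+w\notin M^\perp$. By the claim and connectedness, $S\subset S'$, and the lemma follows.
\end{proof}

Finally, suppose that $p\ne2$. Every $(-2)$-curve $R$ splits as $R'+R''$ on the K3 cover. The classes $R'-R''$, with half the intersection form, generate a negative definite root lattice $Q_X$. The assignment $R'-R''\mapsto\bar R$ defines a homomorphism $Q_X/2Q_X\to V$ preserving the quadratic forms. Indeed, if $\sum n_i(R_i'-R_i'')=0$, then $\sum n_iR_i'$ descends to $X$, so $\sum n_iR_i\in2L$. The set $\bD$ is the image of the roots of $Q_X$. The lattice $Q_X$ and the kernel of this map form Nikulin's \emph{root invariant}.

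\section{Sequences and del Pezzo surfaces}

Fix a $c$-sequence with $4\le c\le9$. Let $\Phi$ be the finite root system generated by the $(-2)$-curves of degree $0$, and put
\[
\mathcal E=\{g\in L\mid g^2=0,\ g.F_i=1\text{ for all }i\}.
\]
We call $g\in\mathcal E$ \emph{dominant} if it is non-negative on all $(-2)$-curves of degree $0$.

\begin{proof}[Proof of Theorem~\ref{dP}]
The extending half-fibers are the nef elements of $\mathcal E$. Suppose that $g$ is dominant but not nef. Then $g.R<0$ for some $(-2)$-curve $R$, and $R.F_i>0$ for some $i$. By Lemma~\ref{separation}, $R=g-F_i$, so $R$ has degree $1$ and color $i$. This curve is unique, because $(g-F_i).(g-F_j)=-1$ for $i\ne j$. Conversely, if a $(-2)$-curve $R$ has degree $1$ and color $i$, then $F_i+R\in\mathcal E$ is dominant and not nef.

It remains to identify the dominant vectors with lines. In $L\oplus\Z K$, where $K^2=-1$, the vectors $P_i=F_i+K$ are pairwise orthogonal of square $-1$. Their orthogonal complement $N$ is unimodular of signature $(1,10-c)$. The vector $K_N=K-\sum P_i\in N$ is characteristic of square $c-1$.

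If $c\le8$, the $F_i$ are part of a system of ten isotropic vectors with pairwise products $1$ \cite[Lemma~1.6.1]{Cossec}. This gives an orthogonal basis $h,e_1,\dots,e_{10-c}$ of $N$ with $h^2=1$, $e_j^2=-1$ and $K_N=-3h+\sum e_j$. If $c=9$, then $N$ has rank $2$, and $(N,K_N)$ is the Picard lattice of $\mathbb F_1$ or $\PP^1\times\PP^1$ with its canonical class.

The complement of $K_N$ in $N$ equals the complement of the $F_i$ in $L$, so it contains $\Phi$. In degree at least $3$, every root subsystem is realized by a weak del Pezzo surface \cite[Chapters 8 and 9]{Dolgachev}. Hence there is $Y$ with $(\operatorname{Pic}Y,K_Y)=(N,K_N)$ whose $(-2)$-curves are the given simple roots of $\Phi$. Its lines are the classes $\ell$ with $\ell^2=\ell.K_N=-1$ that are non-negative on these roots \cite[\S8.2]{Dolgachev}. Thus $g\mapsto\ell=g+K$ is a bijection from the dominant vectors to the lines.

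We have $g.g'=\ell.\ell'+1$, and a curve of color $i$ has class $g-F_i=\ell-P_i$. This gives the stated intersection numbers.
\end{proof}

For a vertex $v$ of $\Gamma$ we write $R_v$ for the corresponding root of $L$. If $u,x$ and $v,y$ are two pairs of meeting lines, and the pairs are disjoint from each other, then $u+x=v+y$ in $N$ by the Hodge index theorem. If moreover $ux$ and $vy$ are color classes, it follows that
\begin{equation}\label{conic}
\bar R_u+\bar R_x=\bar R_v+\bar R_y.
\end{equation}

\section{Non-extendable sequences}

In this section we exclude all colorings that are not in Table~\ref{table}. If $G$ is an extended Dynkin diagram in $\Gamma$, then $G.F_i$ is the sum of the multiplicities of its vertices of color $i$. If one of these sums is odd, we call $G$ \emph{odd}. An odd diagram is a half-fiber.

\begin{lemma}\label{rules}
The graph $\Gamma$ of a non-extendable sequence has the following properties.
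\begin{enumerate}
\item[(A)] If an extended Dynkin diagram $G\subset\Gamma$ satisfies $G.F_i=0$ for some $i$, then $G.F_j\le2$ for all $j$.
\item[(B)] It does not contain both an odd cycle of length at least $4$ and an odd diagram $\tD_n$ or $\tE_n$.
\item[(C)] If $\Gamma$ is connected, contains $E_6$ and has a vertex of color $i$, then its span in $V$ contains no $\bar F_i+\bar F_j$ with $j\neq i$.
\item[(D)] If $c\ge5$, it contains no $E_8$, no heptagon with a pendant vertex, and no hexagon with two opposite pendant vertices.
\end{enumerate}
\end{lemma}

\begin{proof}
In (A), $G$ equals $F_i$ or $2F_i$ by Lemma~\ref{fibers}(2). Property (B) follows from Lemma~\ref{fibers}(3), and (C) from Lemma~\ref{Esix} and~\eqref{forbidden}.

Each graph in (D) has eight vertices, contains $E_6$ and has a unique perfect matching. Its Pfaffian modulo $2$ is therefore nonzero, so it spans a non-degenerate subspace $S\subset V$ of codimension $2$. Among five classes $\bar F_i$, two are congruent modulo $S$. This contradicts Lemma~\ref{Esix} and~\eqref{forbidden}.
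\end{proof}

\begin{proposition}\label{exclusion}
Every non-extendable $c$-sequence with $4\le c\le9$ has a type listed in Table~\ref{table}. The types with a dagger do not occur if $p\ne2$ or $X$ is ordinary.
\end{proposition}

\begin{proof}
Each type with a dagger contains an odd $\tD_n$ or $\tE_6$, which proves the second assertion.

For $c\ge5$ we use the classical list of the graphs $\Gamma_Y$ \cite[\S\S6 and 8]{CT}. They contain no triangles of lines. So if $Y$ has $n$ lines, a coloring is a matching of lines with at least $n-c$ edges. Colorings are always listed up to symmetry. For $c\ge7$ the table contains all graphs and all colorings.

\smallskip
\emph{The case $c=6$.} All seven graphs appear in the table, and colorings are missing only for $\Phi=A_1$ and $\Phi=\emptyset$.

For $A_1$, these are $ux$, $ux|ym$ and $xm$. The first gives a hexagon with two opposite pendant vertices and the second gives $E_8$, against (D). The third gives the odd hexagon $1vymzw1$ and an odd $\tE_6$ centered at $1$, against (B).

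For the Petersen graph, we must exclude matchings with four edges. If the two unmatched vertices are adjacent, $\Gamma$ consists of two pentagons joined by an edge. Otherwise, their common neighbor is matched to its third neighbor, and the six remaining vertices form a hexagon. For either perfect matching of this hexagon, $\Gamma$ consists of three paths of lengths $2,3,6$ joining the unmatched vertices. In both cases $\Gamma$ contains $E_8$, against (D).

\smallskip
\emph{The case $c=5$.} Twelve of the sixteen graphs appear in the table. The following missing colorings violate (D).
\[
\begin{array}{l|l|l}
\Phi&\text{heptagon with a pendant vertex}&E_8\\ \hline
A_3\text{ (five lines)}&\text{--}&wx\\
A_2+A_1&ux,\quad xz&ux|yz\\
3A_1&ux&
\end{array}
\]

The only other missing coloring of these twelve graphs is $ab|ux|vy|wz$ for $2A_1$. Suppose that it occurs, with $5$ as the unused color. Then $\Gamma$ consists of two half-fibers of $|2F_5|$ of type $\I_0^*$, so $p=2$. The Jacobian is a rational surface with the same fiber types \cite[Chapter~4]{CDL}. In characteristic $2$, an elliptic fiber $\I_0^*$ is wildly ramified and contributes more than $6$ to the Euler number $12$. So the fibration is quasi-elliptic.

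Its curve of cusps $C$ is a $(-2)$-curve with $C.F_5=1$. It meets one of $a,u,v,w$ and one of $b,x,y,z$. By~\eqref{conic}, these two curves have the same color, say $1$. Then $C-F_1$ is orthogonal to $\Gamma$, hence is a multiple of $F_5$. As $C^2=-2$, we get $C=F_1-F_5$, against~\eqref{forbidden}.

Four graphs remain. For $\Phi=\emptyset$ and $A_1$ there are $16$ and $12$ lines, so there is no coloring.

For $A_2$, the graph is $12,\ wa1by,\ xm2nz,\ wxyzw$. The diagram $\tD_5$ on $a,b,1,2,m,n$ is odd. If no edge of the square $wxyzw$ is deleted, the square is odd. Otherwise, since at least three edges are deleted, the coloring is $wx|by|nz$, and $1awzyxm21$ is an odd cycle. Both cases violate (B).

For $2A_1$ with nine lines, the graph is $a1b,\ u2v,\ 1m2,\ awuxbyvza,\ wy,\ xz$. The only coloring is $aw|ux|by|vz$. The cycle $2uwyv2$ and the diagram $\tD_6$ on $a,b,1,m,2,u,v$ violate (B).

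\smallskip
\emph{The case $c=4$.} The $27$ exceptional classes are $e_i$, $l_{ij}=h-e_i-e_j$ and $e_i'=2h-\sum_{j\ne i}e_j$. The digit $k$ stands for the root $\alpha_k$, where $\alpha_k=e_k-e_{k+1}$ for $1\le k\le5$ and
\[
\alpha_6=h-e_1-e_2-e_3,\qquad \alpha_7=h-e_4-e_5-e_6,\qquad \alpha_0=2h-\textstyle\sum e_i.
\]
There are $21$ conjugacy classes of subsystems $\Phi\subset E_6$, determined by their Dynkin types. Nine are generated by subsets of the following sets of roots. For these, $Y$ contains the five disjoint lines shown, so there is no coloring.
\[
\begin{array}{lll}
A_3&1,2,3&e_4,\ e_4',\ l_{12},\ l_{15},\ l_{16}\\
A_2+2A_1&1,2,4,0&e_3,\ e_5,\ e_6,\ l_{12},\ l_{14}\\
4A_1&1,3,5,0&e_2,\ e_4,\ e_6,\ l_{13},\ l_{15}
\end{array}
\]
Nine more are in the table. The last three have the following graphs.
\[
\begin{array}{ll}
A_4+A_1&1234a0xy1,\ 2b\\
2A_2+A_1&21m45,\ 2a0b5,\ 2xy5\\
A_3+A_1&321m5,\ 2bz,\ 3ux5,\ 3vy5,\ xzy
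\end{array}
\]
To verify these twelve graphs, one selects the exceptional classes that are non-negative on the given roots. In the alphabetical order of their letters, they are as follows.
\[
\begin{array}{ll|ll}
E_6&e_6&A_4&l_{12},e_5,e_5',e_6',e_6,l_{16}\\
D_5&e_5,l_{16},e_6&D_4&l_{26},e_5,e_1,e_6,e_1',l_{16}\\
A_5+A_1&e_6,l_{12}&2A_2&l_{14},e_3,e_3',l_{12},e_6',e_6,l_{45}\\
3A_2&e_3,e_6,l_{14}&A_4+A_1&e_5,l_{12},e_6,l_{16}\\
A_3+2A_1&e_4,l_{12},l_{15},e_6,l_{56}&2A_2+A_1&e_3,e_6,l_{14},l_{12},l_{45}\\
A_5&e_6,l_{12},e_6'&A_3+A_1&l_{12},l_{15},e_4,e_4',e_6',e_6,l_{56}
\end{array}
\]
Nine colorings of these graphs are missing from Table~\ref{table}. Five of them violate (B).
\[
\begin{array}{l|l|l|l}
\Phi&\text{coloring}&\text{odd cycle}&\text{odd }\tD_n\text{ or }\tE_n\\ \hline
A_3+2A_1&xz&21m5x0a32&m123a,\ 2bz\\
D_4&ux|yz&34vyxzw63&32u,\ 34v,\ 36w\\
A_4+A_1&\text{--}&1234a0xy1&xy1234a,\ 2b\\
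2A_2+A_1&xy&21m45b0a2&4m12a0b,\ 2x\\
A_3+A_1&ux|vy|bz&5xzy5&123u,\ 2b,\ 3v
\end{array}
\]
Two violate (A). For $A_4+A_1$ with $xy$, the graph $\Gamma$ is a diagram $\tE_8$ whose products with the $F_i$ are $3,3,3,0$. For $A_4$ with $ux|yz$, removing $b$ leaves a diagram $\tE_8$ with products $4,4,4,0$.

The last two violate (C). For $D_5$ with all colors distinct, let $i,j$ be the colors of $x,y$. The relation $l_{16}+e_6=\alpha_2+\alpha_6+2e_3$ gives
\begin{equation}\label{Dfive}
\bar R_x+\bar R_y+\bar R_2+\bar R_6=\bar F_i+\bar F_j.
\end{equation}
For $D_4$ with $ux|vy$, the diagram $\tE_6$ centered at $3$ and the triangle $xyzx$ are odd. They miss the colors of $z$ and $w$ respectively, so they are two of the $F_i$.
\end{proof}

\section{Existence}

\subsection{A criterion}

Let $\tau$ be a coloring of $Y$, with its classes numbered by distinct elements of $\{1,\dots,c\}$. Adjoin to $\operatorname{Pic}Y$ orthogonal vectors $P_1,\dots,P_c$ of square $-1$, and put $K=K_Y+\sum P_i$. We obtain the Picard lattice of a ten-point blow-up of $\PP^2$, so $K^\perp\cong E_{10}$.

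The lattice $K^\perp$ contains the isotropic vectors $f_i=P_i-K$ and a root $R_v$ for each vertex $v$ of $\Gamma$. Namely, $R_v=v$ for a $(-2)$-curve, and $R_v=v-P_i$ for a line of color $i$. A \emph{model} of $\tau$ is the image of these vectors under an isometry $K^\perp\to L$.

If $Y=\PP^1\times\PP^1$, any model on a surface without $(-2)$-curves is a non-extendable sequence of type $\tau$. We disregard this type from now on.

\begin{proposition}\label{criterion}
There is a non-extendable sequence of type $\tau$ on $X$ if and only if some model of $\tau$ satisfies $\bar R_v\in\bD$ for all $v$ and $\bar f_i+\bar f_j\notin\bD$ for all $i\ne j$.
\end{proposition}

\begin{proof}
Necessity follows from~\eqref{forbidden}. Conversely, take such a model. By Lemma~\ref{modtwo}, all $R_v$ lie in $\Delta$. Acting with $\pm W$, we may assume that $\sum f_i$ is nef. By Lemma~\ref{separation}, no $(-2)$-curve has products of opposite signs with two of the $f_i$. So the $f_i$ are nef and form a $c$-sequence. Its root system $\Phi$ contains the root system $\Phi_\tau$ of $Y$.

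Let $\Delta_\tau\subset\Delta$ be the orbit of the $R_v$ under their reflections. Every $g\in\mathcal E$ is conjugate under $W(\Phi_\tau)$ to the vector given by a line of $Y$. Hence $g-f_i\in\Delta_\tau$ for some $i$. In particular $g$ is not nef, and the sequence is non-extendable. If also $g-f_j\in\Delta$ with $j\ne i$, a reflection gives $f_i-f_j\in\Delta$, which is false. So $i$ is characterized by $g-f_i\in\Delta$, and is constant on $W(\Phi)$-orbits.

We claim that $\Phi=\Phi_\tau$. For $c=9$, $\Phi_\tau$ already contains all roots of degree $0$. For $c\le8$, every $r\in\Phi$ is a difference $g'-g$ of elements of $\mathcal E$, which are exchanged by the reflection in $r$. Thus $g-f_i$ and $g'-f_i$ lie in $\Delta_\tau$ for the same $i$. Their product is $-1$, so $r\in\Delta_\tau$. Up to sign, $r$ is then a sum of roots $R_v$. As $r$ has degree $0$, it lies in $\Phi_\tau$.

After acting with $W(\Phi)$, the simple roots of $\Phi_\tau$ are the curves of degree $0$. By the characterization of $i$, the induced coloring is $\tau$.
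\end{proof}

Let $C_\tau\subset V$ be the smallest closed set containing the $\bar R_v$. It is the reduction of $\Delta_\tau$.

\begin{lemma}\label{closure}
Let $\tau$ be a type without a dagger, other than $(c,\Phi)=(4,A_3+2A_1)$. Then $C_\tau$ contains no $\bar f_i+\bar f_j$.
\end{lemma}

\begin{proof}
By Table~\ref{table}, each component of $\Gamma$ is of one of three kinds:
\begin{itemize}
\item a diagram $A_n$, on which each color occurs at most twice;
\item a diagram $D_n$ or $E_n$, whose lines have distinct colors and coefficient at most $2$ in the highest root;
\item an extended Dynkin diagram with null root $f_k$ or $2f_k$.
\end{itemize}
In the last case, every real root is congruent modulo $2$ to a positive root below the null root. So every element of $C_\tau$ is the class of a root $r$ with $0\le r.f_k\le2$ for all $k$. If $\bar r=\bar f_i+\bar f_j$, then $r.f_i$ and $r.f_j$ are odd, hence equal to $1$. But then $(r+f_i-f_j)/2\in L$ has square $-1$, which is impossible.
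\end{proof}

\subsection{Complex surfaces}

The next lemma is a standard use of periods; compare the $(\tau,\bar\tau)$-generic surfaces of \cite{BS}.

\begin{lemma}\label{periods}
Let $Q\subset E_{10}$ be a negative definite root lattice with saturation $Q'$. If $Q'/Q$ is cyclic, there is a complex Enriques surface with $\bD=[Q]$ whose K3 cover has Picard number $10+\operatorname{rk}Q$.
\end{lemma}

\begin{proof}
Write the K3 lattice as $U\oplus E_{10}\oplus E_{10}$, with Enriques involution $\iota(u,x,y)=(-u,y,x)$. Choose a primitive isotropic $u_0\in U$ and a linear map $\phi\colon Q_\Q\to\Q$ with $Q'\cap\phi^{-1}(\Z)=Q$. The anti-invariant space
\[
\Pi=\{(2\phi(v)u_0,v,-v)\mid v\in Q_\Q\}
\]
is negative definite, and its integral vectors have square divisible by $4$. By the surjectivity of the period map \cite[Chapter VIII]{BHPV}, a very general anti-invariant period orthogonal to $\Pi$ defines an Enriques surface. The anti-invariant algebraic classes of its K3 cover span $\Pi$.

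A root $r$ lies in $\Delta$ if and only if its pull-back is $\rho+\iota\rho$ for an algebraic class $\rho$ of square $-2$ \cite{Nikulin,Namikawa}. Such a class has the form
\[
\rho=\Bigl(\phi(v)u_0,\frac{r+v}2,\frac{r-v}2\Bigr),\qquad v\in Q_\Q.
\]
It is integral of square $-2$ exactly when $v$ is a root of $Q$ congruent to $r$ modulo $2$.
\end{proof}

\begin{proposition}\label{complex}
All types without a dagger occur over $\mathbb C$.
\end{proposition}

\begin{proof}
For $(4,A_3+2A_1)$, the graph $\Gamma$ is an octagon with two opposite pendant vertices. It occurs on Kond\=o's surfaces of type I \cite{Kondo}. The diagram $\tE_7$ centered at $2$ and the two diagrams $\tD_8$ omitting $a$ or $m$ are simple fibers, by Lemma~\ref{fibers}. Their halves and the octagon form a $4$-sequence for which the vertices have the required degrees and colors. This is a model, and Proposition~\ref{criterion} applies.

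For the other types, it suffices to find a surface with $\bD=C_\tau$, by Proposition~\ref{criterion} and Lemma~\ref{closure}. We do so except when $\Gamma=2D_4$, where we enlarge $C_\tau$.

\smallskip
\emph{Forests other than $2D_4$.} If $\Gamma$ is $\tD_7$, $\tD_8$ or $\tE_7$, its null root is $2f_k$, so removing a vertex of multiplicity $1$ does not change $C_\tau$. In all cases, then, $C_\tau=[Q]$ for a root lattice $Q$. Since $|Q'/Q|^2$ divides $\det Q$, the group $Q'/Q$ can be non-cyclic only for $A_3+2A_1$, $2A_3$ or $D_5+A_3$, with $Q'$ unimodular. The first two are excluded by their rank. For the third, $Q'/Q$ embeds into the cyclic discriminant group of $A_3$. So Lemma~\ref{periods} applies.

\smallskip
\emph{Cycles.} Consider a cycle of length $n$ in $\Gamma$, with null root $f_k$. Send the basis $\eps_1-\eps_2,\dots,\eps_{n-1}-\eps_n,\eps_n+\eps_1$ of $D_n$ to its vertices. This defines a map $D_n/2D_n\to V$ preserving $q$, which sends the roots onto the closure of the cycle. Its kernel consists of vectors in the radical with $q=0$. It does not contain $2\eps_1$, which maps to $\bar f_k$. As $5\le n\le9$, either the kernel is trivial, or $n=8$ and it is generated by a class $\sum\pm\eps_i$. By Witt's theorem, the closure is $[D_n]$ for a primitive $D_n\subset E_{10}$, or for $D_8\subset E_8$. If $\Gamma$ is a single cycle, Lemma~\ref{periods} applies again.

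If $\Gamma=2\tA_4$, then $C_\tau$ is the image of the roots of $D_5\oplus D_5$, and the kernel is generated by $(2\eps_1,2\eps_1)$. Kond\=o's surface of type IV has root invariant $(D_5\oplus D_5,\Z/2\Z)$ \cite{Kondo,Nikulin}. Its kernel is the same. Indeed, if it were generated by $(2\eps_1,0)$ or $(0,2\eps_1)$, half of this vector would be an anti-invariant algebraic class of square $-2$ on the K3 cover, which is impossible. We conclude by Witt's theorem.

\smallskip
\emph{The graph $2D_4$.} Let $u,x$ have color $1$, and let $5,6$ be the unused colors. The vector $s=\bar f_1+\bar R_u+\bar R_v$ has $q(s)=1$, and the only vertices not orthogonal to it are $u$ and $x$. Thus $v,w,1,u,s,x,m,y$ form a diagram $D_8$ in $V$. Its only relation is~\eqref{conic}, so its closure is $[D_8]$ for some $D_8\subset E_8$. Lemma~\ref{periods} gives a surface with $\bD=[D_8]$.

By~\eqref{conic}, the highest root maps to $\bar R_z$. The roots with even coefficient at $s$ therefore map onto $C_\tau$. The other roots have product $1$ with both $\bar f_5$ and $\bar f_6$. The only $\bar f_i+\bar f_j$ with this property is $\bar f_5+\bar f_6$, which is orthogonal to $[D_8]$ and so does not belong to it. Proposition~\ref{criterion} applies.
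\end{proof}

\subsection{Quasi-elliptic surfaces}

Let $p=2$. By Katsura and Sch\"utt \cite[Theorem~1.1 and Lemma~7.3]{KS}, any polynomials $A_i(t)$ of degree at most $i$ with $(A_1,A_2)\ne(0,0)$ define a classical quasi-elliptic Enriques surface
\[
y^2+t^2A_1y=tx^4+t^3A_0x^2+t^3A_2x+t^3(1+t)^4
\]
with double fibers over $0$ and $\infty$. Zeros of order $1,4,6,7$ of $(A_1^2t+A_0^2t^2)A_1^4+A_2^4$, viewed as a form of degree $8$, give fibers of type $\III,\I_0^*,\I_2^*,\III^*$.

Let $F$ be a half-fiber of a quasi-elliptic fibration and $C$ the curve of cusps, so that $C.F=1$. In a simple fiber, $C$ meets both components of $\III$, the central component of $\I_0^*$ or $\I_2^*$, and the short arm of $\III^*$ (see \cite[\S8]{KS}).

We use the following observation. If a vertical divisor $Z$ is divisible by $2$ in $F^\perp/\Z F\cong E_8$ and $Z.C$ is even, then $Z\in2L$. The divisibilities below follow in this way from the glue vectors of $2D_4$, $D_6+2A_1$ and $E_7+A_1$ in $E_8$.

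\begin{proposition}\label{chartwo}
All types with a dagger occur on classical surfaces in characteristic $2$.
\end{proposition}

\begin{proof}
In each case we exhibit a sequence and $(-2)$-curves with the required graph, degrees and colors. These form a model, so Proposition~\ref{criterion} applies. Indeed, for $c=4$ the Dynkin type determines the subsystem up to conjugacy. For $c=5$, the two classes of type $A_3$, and those of type $2A_1$, are distinguished by the numbers of lines meeting their $(-2)$-curves.

\smallskip
\emph{Two fibers $\I_0^*$.} Take $A_0=A_1=0$. Number the simple components of the two fibers as $a_0,\dots,a_3$ and $b_0,\dots,b_3$, so that $C$ misses those with positive index and $a_i+a_j+b_i+b_j\in2L$ for $1\le i<j\le3$. In a simple fiber, the sum of the four simple components also lies in $2L$.

Let $G_{ij}^{kl}$ be the diagram $\tD_n$ formed by $a_i,a_j,b_k,b_l$ and the chain through $C$ joining the two central components. It has product $2$ with each $a_m$ or $b_m$ that it does not contain. This determines the intersection numbers below.
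\begin{itemize}
\item For $A_2=t$ both fibers are double. The sequence $(F,\frac12G_{12}^{12},\frac12G_{13}^{13},\frac12G_{23}^{23})$ has type $(4,2A_2)$.
\item For $A_2=t(t+1)$ only the first fiber is double. The same four divisors, together with the diagram $\tD_4$ with ends $C,b_1,b_2,b_3$, give type $(5,2A_1)$. The sequence $(G_{12}^{13},\frac12G_{12}^{12},\frac12G_{13}^{13},\frac12G_{12}^{03})$ has type $(4,A_5)$.
\item For $A_2=t^2+t+1$ both fibers are simple. Adding $\frac12G_{02}^{13}$ to the last sequence gives type $(5,A_3)$ with $\Gamma=\tD_6$.
\end{itemize}
In the last two types, $\Gamma$ is the support of $G_{12}^{13}$.

\smallskip
\emph{Type $(4,A_4)$.} The choice $(A_0,A_1,A_2)=(1,t,t^2)$ gives a half-fiber $\I_2^*$ and two simple fibers $\III$. We obtain $\Gamma$ from the half-fiber, $R_z=C$, and one component $R_x$, $R_y$ of each fiber $\III$. After possibly exchanging $u$ and $v$, both $R_1+R_3+R_u+R_x$ and $R_1+R_3+R_v+R_y$ lie in $2L$. So the diagrams $\tE_7$ with ends $u,x$ and $v,y$, and the diagram $\tD_8$ omitting $b$, are simple fibers. Their halves and $F$ form the sequence.

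\smallskip
\emph{Type $(4,D_4)$ with $xyz$.} Take $A_0=1$, $A_1=t+1$ and $A_2=(t+1)+\lambda(t+1)^2$ with $\lambda\ne0,1$. This gives simple fibers $\III^*$ and $\III$. We obtain $\Gamma$ from the first fiber, $R_w=C$, and a component $R_z$ of the second. Since $R_6+R_z+R_2+R_x$ and $R_6+R_z+R_4+R_y$ lie in $2L$, all three diagrams $\tE_7$ in $\Gamma$ are simple fibers. Their halves and the diagram $\tE_6$ form the sequence.

\smallskip
\emph{Type $(4,D_4)$ with $ux|vy|wz$.} The classical surfaces of type VIII in \cite{KKM} have finite automorphism group, and a quasi-elliptic fibration with a simple fiber $\I_2^*$ and two half-fibers $\III$. Label the fiber $\I_2^*$ as $u2u',\ 234,\ v4v'$. Put $R_6=C$, and let $R_w,R_{w'}$ be the components of the half-fibers that meet $C$.

Let $G$ be the diagram $\tE_6$ with ends $u,v,w$. Define $G_u,G_v,G_w$ by replacing the indicated end with its primed version. After possibly exchanging $w$ and $w'$, these three lie in $2L$. Then $(G,\frac12G_u,\frac12G_v,\frac12G_w)$ is a $4$-sequence. The curves $2,3,4,6$ have degree $0$, and $u,v,w$ have degree $1$.

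The curve $R_z=F-R_{w'}$ lies in a second reducible fiber of $|2G|$. The root $G-R_z=G_w-(F-R_w)$ lies in $\Delta$ by Lemma~\ref{modtwo}, so this fiber is double. Since $\operatorname{Aut}(X)$ is finite, so is the Mordell--Weil group of the Jacobian of $|2G|$, and the fiber has three components. Their degrees add up to $3$. None has degree $0$, because no root of $E_6$ is orthogonal to $D_4$. So they all have degree $1$, and $\Gamma=\tE_6+\tA_2$.
\end{proof}

\section{Consequences}

\begin{proof}[Proof of Corollary~\ref{cor}]
Both hypotheses exclude the surfaces in Theorem~\ref{known}. Every graph $\Gamma$ with $c=4$ in Table~\ref{table} contains $E_7$, $D_8$, or an odd $\tA_8$, $\tD_7$ or $\tE_6$. This proves (1).

For $4\le c\le8$, every $\Gamma$ in the table contains a Dynkin diagram with $11-c$ vertices. This proves the extension statement in (2). For optimality, take the first type listed for $c$, realized by Lemma~\ref{periods}. The anti-invariant part of the Picard lattice of the K3 cover has rank $11-c$. An ADE configuration on $X$ lifts to two disjoint copies, so it has at most $11-c$ curves.
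\end{proof}

\begin{proof}[Proof of Theorem~\ref{four}]
The lattice $Q_0$ is $E_8$, $D_8$ or $E_7\oplus A_1$. Decompose $\bD$ into connected components with respect to non-orthogonality. Each component is the image of an irreducible root system in $Q_X$.

In $A_n$ and $D_n$, two roots $\pm\eps_i\pm\eps_j$ have odd product exactly when they share one index. So the image of such a system contains no diagram $E_6$. Moreover, a diagram $A_7$ in it, with vertices $v_1,\dots,v_7$, has supports $\{1,2\},\dots,\{7,8\}$ after renumbering. The relation $v_1+v_3+v_5+v_7=0$ is then possible only if there is no ninth index.

Suppose first that $\bD$ has a component $[E_8]$. Its orthogonal complement contains one vector with $q=1$, so $Q=E_8$ or $E_8\oplus A_1$. As in Lemma~\ref{rules}(D), there is no $5$-sequence. Since $p\ne2$, a $4$-sequence exists \cite[Corollary~1.4]{MMV2}, and it is non-extendable.

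Now suppose that there is no such component, and take a non-extendable $4$-sequence. Let $C$ be the component of $\bD$ containing the largest component of $\Gamma$. We go through the five types without a dagger.

If $\Gamma$ contains $E_7$, then $C=[E_7]$. The type $A_3+2A_1$ is impossible, because there $\bar R_x$ is not orthogonal to the radical vector $\bar R_b+\bar R_1+\bar R_5$ of the diagram $E_7$ given by $5m123a,\ 2b$. The space $C^\perp$ contains three nonzero vectors with $q=0$. Its vectors with $q=1$ are the radical vector $\rho$ and the three pairwise sums of these. Being closed, $\bD$ contains none, one or all of the three sums.
\begin{itemize}
\item For $\Phi=E_6$, three colors are unused, so \eqref{forbidden} excludes all three sums. Hence $Q=E_7$ or $Q=Q_0=E_7\oplus A_1$.
\item For $\Phi=D_5$, we have $\bar R_y=\rho$ by~\eqref{Dfive} with $i=j$. Two colors are unused, which excludes one of the sums. Hence $Q=Q_0$ or $Q_0\oplus A_1$, with $Q_0=E_7\oplus A_1$.
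\end{itemize}

For $\Phi=A_5+A_1$, the sum $\alpha_1+\alpha_3+\alpha_5+\alpha_0$ is divisible by $2$, so $C_\tau=[Q_0]$ with $Q_0=D_8$. Its span has dimension $7$ and a radical vector with $q=0$. Thus $C$ is not the image of $E_6$ or $E_7$, and $C=C_\tau$ by the observation on $A_7$. There are two vectors with $q=1$ in $C^\perp$, and the two unused colors exclude one of them. Hence $Q=Q_0$ or $Q_0\oplus A_1$.

For $\Phi=3A_2$, the set $C_\tau=[D_9]$ has $72$ elements and spans $\bar F_k^\perp$, where $k$ is the unused color. So $C$ is the image of $A_n$ or $D_n$ with $n\ge9$. There is no map $A_{10}/2A_{10}\to V$ preserving $q$, since the Arf invariants differ. A map from $D_{10}/2D_{10}$ must kill $2\eps_1$, and then the roots have only $45$ images, as for $A_9$. Hence $C=[D_9]$. As $C^\perp=\langle\bar F_k\rangle$, we get $\bD=[D_9]$.

Conversely, let $\bD=[Q]$ with $Q$ in the list and not containing $E_8$. By Witt's theorem, we can choose a model of type $E_6$, $3A_2$, $D_5$ or $A_5+A_1$ with $C_\tau=[E_7]$, $[D_9]$ or $[Q_0]$, as appropriate. If $Q=Q_0\oplus A_1$, let $3,4$ be the unused colors. By the above description of $C^\perp$, we can arrange that the extra element of $\bD$ is different from $\bar f_3+\bar f_4$. It differs from the other $\bar f_i+\bar f_j$, since these are not orthogonal to $\Gamma$. Lemma~\ref{closure} and Proposition~\ref{criterion} complete the proof.
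\end{proof}

\end{document}
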